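\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\ge0}{\bar\eta}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Spl}{\mathrm{Spl}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[The second cohomology of moduli spaces in characteristic $p$]
{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces in positive characteristic}
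\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a K3 or Abelian surface over an algebraically closed field of characteristic $p>0$, let $v$ be a Mukai vector of positive square and divisibility $m$, and let $H$ be a $v$-generic polarization. We extend to this setting the theorem of Perego and Rapagnetta identifying $v^{\perp}$ with the second integral cohomology of the moduli space $M_v$, or of its Albanese fiber $K_v$. For integral $\ell$-adic cohomology we need no assumption on $p$. For K3 surfaces we also compute the Picard group of $M_v$ and, outside O'Grady's case, the second crystalline cohomology of its stable locus. These two results are exact if $p\geq5$ or $p\nmid m$, and hold up to finite $p$-primary torsion otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The second cohomology of an irreducible symplectic variety, with its Beauville form, controls much of the geometry of the variety. For moduli spaces of sheaves on complex K3 and Abelian surfaces it was computed by Mukai, O'Grady and Yoshioka when the Mukai vector $v$ is primitive. Perego and Rapagnetta \cite{PR} settled the general case, in which the moduli spaces are singular: the second integral cohomology is Hodge isometric to $v^\perp$. Later work over $\mathbb{C}$ treats moduli spaces in Kuznetsov components \cite{Sa} and intersection Betti numbers \cite{DHKSV}.

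In characteristic $p$ the place of this Hodge structure is taken by three objects: $\ell$-adic cohomology, crystalline cohomology and the Picard group. For primitive $v$, and under further hypotheses on $v$ and $p$, they were studied by Charles \cite{Ch} and Fu--Li \cite{FL}. Fu--Li--Zou \cite{FLZ} studied O'Grady's sixfolds for $p\neq2$. The aim of this paper is to treat Mukai vectors of arbitrary divisibility in arbitrary characteristic.

This does not follow from the complex case by base change, for three reasons.
\begin{enumerate}
\item The moduli spaces are singular. The Albanese fibers can be singular even when $v$ is primitive \cite{Sc}.
\item Automorphism groups of polystable sheaves need not be linearly reductive, so Kempf's descent criterion, which is used in \cite{PR}, is unavailable.
\item Reduction modulo $p$ can create $p$-torsion and can change the index of a sublattice by a power of $p$.
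\end{enumerate}

\subsection{Notation and main results of the paper}

Let $\kappa$ be an algebraically closed field of characteristic $p>0$, let $W$ be its ring of Witt vectors, and let $\ell\neq p$ be a prime. Let $S$ be a K3 or Abelian surface over $\kappa$. We consider the Mukai lattices
$$\wH_\alg=\Z\oplus NS(S)\oplus\Z,\qquad \wH_\ell=\bigoplus_{i=0}^2H^{2i}(S,\Z_\ell(i)),\qquad \wH_\cris=\bigoplus_{i=0}^2H^{2i}_\cris(S/W)(i-1).$$
The orthogonal complements of $v=(v_0,v_1,v_2)$ in them are written $v^\perp_\alg$, $v^\perp_\ell$ and $v^\perp_\cris$.

We use the notion of \emph{$(m,k)$-triple} $(S,v,H)$ of \cite{PR}. Thus $v=mw$ is a Mukai vector with $w$ primitive and $w^2=2k>0$, the polarization $H$ is primitive and $v$-generic in the sense of \cite[\S2.2]{PR}, and $w_2\neq0$ if $w_0=0$ and $\rho(S)>1$. Let $M_v$ be the moduli space of semistable sheaves and $M_v^s$ its stable locus, and put $d=v^2+2$. If $S$ is Abelian, $K_v$ is the scheme-theoretic fiber over the origin of Yoshioka's map $a_v:M_v\to S\times\widehat S$.

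Put $Y_v=M_v$ if $S$ is K3, and $Y_v=K_v$ if $S$ is Abelian. \emph{Whenever we speak of $K_v$ we assume $(m,k)\neq(1,1),(1,2)$.} Write $\dim Y_v=2s$, and set
$$C_v=\frac{(2s)!}{s!\,2^s}\quad\text{if $S$ is K3},\qquad C_v=(s+1)\frac{(2s)!}{s!\,2^s}\quad\text{if $S$ is Abelian}.$$
Over $\mathbb C$, Theorems 1.6 and 1.7 of \cite{PR} say that the Mukai morphism $v^\perp\to H^2(Y_v,\Z)$ is a Hodge isometry and that the Fujiki constant is $C_v$. Moreover $M_v$ is nonempty and irreducible, and $Y_v$ is simply connected \cite[\S2.3]{PR}. We use these facts as an input.

The Mukai morphisms $\lambda_v$ in characteristic $p$ are constructed in sections 3 and 5. Our first result holds for every $p$, including the primes dividing $m$ or $k$.

\begin{thm}\label{thm:l}
Let $(S,v,H)$ be an $(m,k)$-triple over $\kappa$. Then $M_v$ is a normal irreducible projective variety of dimension $d$, and
$$\lambda_v:v_\ell^\perp\longrightarrow H^2(Y_v,\Z_\ell(1))$$
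is an isomorphism. It is an isometry, in the sense that $\int_{Y_v}\lambda_v(\alpha)^{2s}=C_v(\alpha,\alpha)^s$ for all $\alpha\in v_\ell^\perp$.
\end{thm}

The proof shows that specialization embeds $H^2$ into the corresponding group in characteristic zero, and then that all Mukai classes descend to $M_v$.

The second result concerns the prime $p$. Crystalline cohomology behaves badly on singular varieties, so we use the smooth variety $M_v^s$. Over $\mathbb{C}$ it has the same $H^2(-,\Z)$ as $M_v$ when $(m,k)\neq(2,1)$, by \cite[\S3.3]{PR}.

\begin{thm}\label{thm:p}
Let $(S,v,H)$ be an $(m,k)$-triple over $\kappa$, where $S$ is a K3 surface.
\begin{enumerate}
\item The morphism $\lambda_v:v_\alg^\perp\to\Pic(M_v)$ is split injective, and its cokernel is a finite $p$-group.
\item If $(m,k)\neq(2,1)$, the Frobenius-equivariant morphism $\lambda_v:v_\cris^\perp\to H^2_\cris(M_v^s/W)$ is split injective as a map of $W$-modules, and its cokernel has finite length.
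\item Suppose that $p\nmid m$, or that $p\geq5$, or that $p=3$ and $S$ is not superspecial. Then the morphisms in (1) and (2) are isomorphisms, and $M_v$ is locally factorial if $(m,k)\neq(2,1)$.
\end{enumerate}
\end{thm}

The main idea is to factor the identity of $H^2$ through the cohomology of a Hilbert scheme of points. For this we combine Markman's formula for the diagonal \cite{Ma} with the observation of Marian--Zhao \cite{MZ} that this formula only sees classes in $K$-theory. The passage from sheaves to zero-dimensional subschemes by degeneracy loci is classical; compare \cite{OG}. The reduction to primitive $v$ is a variant of the direct sum maps of \cite[\S4.2]{PR}.

\begin{oss}
We do not know whether the cokernels in Theorem \ref{thm:p} vanish when $p=2$ and $m$ is even, or when $p=3$ divides $m$ and $S$ is superspecial. For Abelian surfaces we prove only the $\ell$-adic statement.
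\end{oss}

\section{Moduli spaces associated with $(m,k)$-triples}

Genericity of $H$ has two standard consequences. First, the Jordan--H\"older factors of a semistable sheaf with Mukai vector $jw$, $j\leq m$, have Mukai vectors in $\mathbb Nw$. Second, polarizations close to $H$ define the same semistable sheaves. The usual proofs need only the Hodge index theorem and Bogomolov's inequality. The latter holds on $S$ in every characteristic, because a stable sheaf $F$ has $v(F)^2\geq-2$.

\subsection{Lifting to characteristic zero}

\begin{lem}\label{lem:lift}
The triple $(S,v,H)$ lifts to an $(m,k)$-triple over a finite extension $A$ of $W$. Suppose that $S$ is K3 and $p\geq3$. After replacing $H$ by a nearby polarization, we may take $A$ with ramification index $e\leq2$, and with $e=1$ if $S$ is not superspecial.
\end{lem}

\begin{proof}
Choose a primitive $\xi\in NS(S)$ with $w_1\in\Z\xi$. In the formal deformation space $D$ of $S$, the loci $D_H$ and $D_\xi$ where $H$ and $\xi$ extend are each defined by one equation. We need a point of characteristic zero on $D'=D_H\cap D_\xi$. Genericity of $H$ then persists, since the N\'eron--Severi group can only become smaller.

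We argue as in \cite[Appendix A]{LO}. A component of $D'$ lying in characteristic $p$ would, by its dimension, be a component of $D_H\otimes\kappa$. The generic point of such a component is an ordinary surface \cite{Og2,NO}. An ordinary surface lifts to characteristic zero with all its line bundles (by the canonical lift; see also \cite{LM}). This contradicts openness of versality.

Now let $S$ be K3 and $p\geq3$, and let $c:NS(S)\to H^1(S,\Omega^1)$ be the Chern class. By \cite[\S2]{Og1}, $D_\xi$ is smooth over $W$ if $c(\xi)\neq0$. Otherwise $S$ is superspecial, and the equation of $D_\xi$ has nondegenerate quadratic part modulo $p$.

If $\rho(S)=1$, then $D'=D_\xi$. If $\rho(S)\geq2$, the image of $c$ spans a space of dimension at least $2$; see \cite[Proposition 10.3]{GK} for finite height and \cite{Og1,MP} for supersingular surfaces. Nearby polarizations represent all nonzero classes modulo $p$, up to units. So we may assume that $c(H)\notin\kappa\,c(\xi)$.

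In both cases $D'$ is either smooth over $W$, or a hypersurface of multiplicity two modulo $p$ in a smooth formal $W$-scheme. In the second case, Weierstrass preparation on a general line gives a point with $e\leq2$.
\end{proof}

We fix such a lift and denote geometric generic fibers by a subscript $\bar\eta$. By the Lefschetz principle the results of \cite{PR} apply to them.

\subsection{Framed sheaves}

Fix $n\gg0$ and put $N=\chi(F(n))$ for $v(F)=v$. Let $V=\kappa^N$ and $G=GL(V)$. Let $R$ be the scheme of semistable quotients $V\otimes\cO_S(-n)\to F$ with Mukai vector $v$ that induce $V\simeq H^0(F(n))$. Then $M_v=R/\!/G$. This construction also works over $A$, and it commutes with reduction up to universal homeomorphism \cite{La}.

Call $\sigma\in H^0(F(n))$ \emph{generating} if it lies in no proper subsheaf with the same reduced Hilbert polynomial as $F$. A maximal such subsheaf is the kernel of a map onto a Jordan--H\"older factor. These kernels vary in families of dimension at most $m-1$. Hence, for $n\gg0$, the non-generating sections have codimension at least $4$ in $H^0(F(n))$ for every $F$.

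By the Hilbert--Mumford criterion, the pairs $(F,\sigma)$ with $\sigma$ generating form the semistable locus of $R\times V$ for the determinant character, with the appropriate sign. Such pairs have no automorphisms. We obtain a projective fine moduli space $P$, also defined over $A$, with a family $\cF$ on $S\times P$ and a morphism
$$\pi:P\longrightarrow M_v.$$
By construction $P$ has an ample determinant line bundle. This way of approximating a moduli stack is that of \cite{MR}.

Let $P^s\subset P^\circ\subset P$ be the loci where $F$ is stable, respectively simple. Then $P^s\to M_v^s$ is an \'etale locally trivial $\mathbb P^{N-1}$-bundle. Put
$$t=2\ \text{ if }(m,k)=(2,1),\qquad t=3\ \text{ otherwise}.$$

\begin{prop}\label{prop:geom}
The schemes $R$ and $P$ are normal, irreducible local complete intersections, and their models over $A$ are flat. The open set $P^\circ$ is smooth, and its complement has codimension at least $t+1$. The variety $M_v$ is normal and irreducible of dimension $d$, and $M_v^s$ is dense in it.
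\end{prop}

\begin{proof}
We follow \cite{KLS}. The trace $\mathrm{Ext}^2(F,F)\to H^2(\cO_S)$ is dual to the inclusion of the scalars, so it is surjective in every characteristic. It kills the obstructions to deforming $F$, because the relevant component of the Picard scheme is smooth over $A$.

Thus the model of $R$ is locally cut out by $\mathrm{ext}^2(F,F)-1$ equations in a smooth $A$-scheme of relative dimension $N^2+\mathrm{ext}^1(F,F)-\hom(F,F)$. It is therefore smooth at simple sheaves, and its fibers have dimension at least $N^2+d-1$ at each point. Lemma \ref{lem:codim} gives the opposite inequality and the bound on the codimension. This proves flatness, the complete intersection property and normality.

The generic fiber of the moduli space is nonempty and geometrically connected. By properness and flatness, so is the special fiber. Irreducibility follows from normality.
\end{proof}

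Cut $P$ successively by general hypersurfaces, each of large degree relative to the previous ones, until the dimension is $t$. The result is a smooth projective variety $T\subset P^\circ$. Lifting the equations gives a smooth projective model of $T$ over $A$, inside the model of $P$.

The weak Lefschetz theorem holds for local complete intersections \cite[XIV]{SGA2}. So on both geometric fibers the map $H^i(P)\to H^i(T)$ is bijective for $i<t$ and injective for $i=t$, with coefficients prime to the characteristic. The same holds for finite \'etale covers of $P$.

\section{The morphism $\lambda_v$}

\subsection{Mukai classes}

For a flat family $\cE$ on $S\times B$ and $\alpha\in K_0(S)$, put
$$\mu_\cE(\alpha)=\det \mathrm{pr}_{B!}(\alpha^\vee\otimes\cE).$$
If $S$ is K3, this line bundle depends only on $v(\alpha)\in\wH_\alg$.

We define $\mu_\cE$ on $\wH_\ell$, and on $\wH_\cris$ if $B$ is smooth, as follows. On $v(\cO_S)$ and $v(\cO_x)$ we take the first Chern class of the above line bundle. For $\xi\in H^2(S)$ we set
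$$\mu_\cE(\xi)=\mathrm{pr}_{B*}(\xi\, c_2(\cE))-\tfrac12\mathrm{pr}_{B*}(\xi\, c_1(\cE)^2).$$
The last term has a canonical integral meaning. Indeed $\det\cE$ is the pull-back of a normalized Poincar\'e bundle, tensored with a line bundle $\mathcal N$ on $B$. The term is then $(\xi\cdot v_1)c_1(\mathcal N)$ plus the pull-back of an integral class on $\Pic^{v_1}(S)$.

Modulo torsion, $\mu_\cE(\alpha)$ is the degree two part of $\mathrm{pr}_{B*}(\alpha^\vee\sqrt{\mathrm{td}_S}\,\mathrm{ch}\,\cE)$. So, modulo torsion, it is additive in $\cE$, and tensoring $\cE$ with a line bundle $L$ on $B$ changes it by $-(\alpha,v)c_1(L)$.

We write $\mu=\mu_\cF$. The class $\mu(\alpha)$ has degree $-(\alpha,v)$ on the fibers of $P^s\to M^s_v$.

\subsection{Descent of $\ell$-adic classes}

\begin{prop}\label{prop:ldesc}
With coefficients $\Z/\ell^a$ or $\Z_\ell$, the map $\pi^*:H^i(M_v)\to H^i(P)$ is bijective for $i\leq1$ and injective for $i=2$. For $\alpha\in v^\perp_\ell$ there is a unique class $\lambda_v(\alpha)\in H^2(M_v,\Z_\ell(1))$ with $\pi^*\lambda_v(\alpha)=\mu(\alpha)$. The same holds after a finite \'etale base change of $M_v$, and over $\bar\eta$ for every prime.
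\end{prop}

\begin{proof}
Let $x\in M_v$ be represented by the polystable sheaf $F$. The fiber $R_x$ of $R\to M_v$ is affine and has a unique closed orbit $O$. We claim that $H^*_G(R_x,\mathcal G)\simeq H_G^*(O,\mathcal G)$ for every equivariant constructible $\Z/\ell^a$-sheaf $\mathcal G$.

For a one-parameter subgroup $\gamma$ with parabolic subgroup $G_\gamma$, let $R_\gamma\subset R_x$ be the closed set of points having a limit in $O$ under $\gamma$. By the Hilbert--Mumford--Kempf theorem, finitely many $\gamma$ give a proper surjection
$$f:\coprod_\gamma G\times^{G_\gamma}R_\gamma\longrightarrow R_x.$$
The group $\gamma$ contracts both $R_\gamma$ and $R_\gamma\cap O$ onto $O^\gamma$. By the contraction lemma, any $G_\gamma$-equivariant sheaf has the same cohomology on these two sets. By proper base change, the claim holds for sheaves of the form $f_*\mathcal G'$. Every $\mathcal G$ embeds in $f_*f^*\mathcal G$, so it has a right resolution by such sheaves. The claim follows.

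The fiber $\pi^{-1}(x)$ is open in the vector bundle $[R_x\times V/G]$ over $[R_x/G]$, and its complement has codimension at least $2$ in every fiber. Therefore
$$H^i(\pi^{-1}(x))\simeq H^i_G(R_x)\simeq H^i(B\Aut F)\qquad\text{for }i\leq2.$$
The group $\Aut F$ is a product of general linear groups. Proper base change gives $\pi_*\Z/\ell^a=\Z/\ell^a$ and $R^1\pi_*\Z/\ell^a=0$.

Write $F=\bigoplus F_i\otimes V_i$ with $F_i$ stable. In the torsion-free group $H^2(B\Aut F,\Z_\ell(1))$ the class $\mu(\alpha)$ equals $-\sum(\alpha,v(F_i))c_1(V_i)$. This vanishes for $\alpha\in v_\ell^\perp$, because $v(F_i)\in\mathbb Nw$. The Leray spectral sequence now gives the statement.
\end{proof}

If $S$ is Abelian, we also write $\lambda_v$ for the restriction of this morphism to $K_v$.

\subsection{Descent of line bundles}

We replace Kempf's criterion by a construction of theta functions. It is in the spirit of Faltings' construction on curves and of \cite{ACK}; for the descent problem on curves see \cite{Ho}.

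We need the following theorem of Derksen--Makam \cite[Theorem 1.8]{DM}, which holds in every characteristic. Let $\mathcal L\subset\Hom(A_0,A_1)$ be a linear subspace, where $\dim A_0=\dim A_1$. Suppose that $\dim\mathcal LA'\geq\dim A'$ for all subspaces $A'\subset A_0$. Then $\mathcal L\otimes \mathrm{Mat}_j(\kappa)$ contains an invertible element for \emph{every} $j\geq\dim A_0$.

\begin{prop}\label{prop:theta}
If $\alpha\in K_0(S)$ and $v(\alpha)\in v^\perp_\alg$, then $\mu(\alpha)$ is the pull-back of a unique line bundle $\lambda_v(\alpha)$ on $M_v$.
\end{prop}

\begin{proof}
Uniqueness follows from $\pi_*\cO_P=\cO_{M_v}$. Fix a polystable sheaf $F$ with stable summands $F_i$. Suppose that a perfect complex $E$ satisfies $R\Hom(E,F)=0$. Then $\mu([E])$ has a canonical invariant trivialization on an invariant open subset of $R$ containing the closed orbit of $F$, hence on the preimage of a neighborhood of $[F]$. So it suffices to write $\alpha$ as an integral combination of classes of such complexes.

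Let $\chi_w(j)$ be the Hilbert polynomial attached to $w$. By \cite[Theorem 4.1]{ACK}, for $n_1\gg n_0\gg0$ the Kronecker modules
$$H^0(F_i(n_0))\otimes H^0(\cO_S(n_1-n_0))\longrightarrow H^0(F_i(n_1))$$
are stable, and in particular these maps are onto.

Fix $n_0$. Write $\alpha=[G_0]-[G_1]$, where $G_0,G_1$ are vector bundles so negative that $\mathrm{Ext}^{>0}(G_j,F_i)=0$ and that
$$\Hom(G_1,\cO_S(-n_0))\otimes H^0(F_i(n_0))\longrightarrow\Hom(G_1,F_i)$$
is onto. Then take $n_1$ so large that $G_0(n_1)$ is also globally generated. Choose $g\geq1$ with $g\geq\hom(G_0,F_i)$ for all $i$, and put
$$a=g\chi_w(n_1),\quad b=g\chi_w(n_0),\quad E_0=\cO_S(-n_0)^{a}\oplus G_0,\quad E_1=\cO_S(-n_1)^{b}\oplus G_1.$$
The spaces $A_j=\Hom(E_j,F_i)$, $j=0,1$, have the same dimension, and $\mathcal L=\Hom(E_1,E_0)$ maps $A_0$ to $A_1$.

Let $0\neq A'\subset A_0$. Let $U_0\subset H^0(F_i(n_0))$ be spanned by the first $a$ components of the elements of $A'$. Let $U_1\subset H^0(F_i(n_1))$ be spanned by the compositions of elements of $A'$ with maps $\cO_S(-n_1)\to E_0$. Then
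$$\dim A'\leq a\dim U_0+g,\qquad \dim\mathcal LA'\geq b\dim U_1,\qquad U_1\neq0.$$
There are three cases.
\begin{itemize}
\item If $U_0$ is the whole space, then $\mathcal LA'=A_1$.
\item If $U_0=0$, then $\dim\mathcal LA'\geq b\geq g\geq\dim A'$.
\item Otherwise stability gives $\chi_w(n_0)\dim U_1-\chi_w(n_1)\dim U_0\geq1$, so that $b\dim U_1\geq a\dim U_0+g$.
\end{itemize}
In all cases $\dim\mathcal LA'\geq\dim A'$.

By the theorem of Derksen--Makam, for every large $j$ the cone of a general map $E_1^j\to E_0^j$ is orthogonal to all the $F_i$. Two consecutive values of $j$ show that $[E_0]-[E_1]$ is a difference of classes of complexes orthogonal to $F$. The same argument with $G_0=G_1=0$ applies to $a[\cO_S(-n_0)]-b[\cO_S(-n_1)]$. Subtracting, we obtain $\alpha$.
\end{proof}

\section{The morphism $\lambda_v$ is an isomorphism in $\ell$-adic cohomology}

\begin{proof}[Proof of Theorem \ref{thm:l}]
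The first assertion is part of Proposition \ref{prop:geom}.

\textbf{The case of K3 surfaces.} For $i\leq2$ and coefficients $\Z_\ell$, consider the maps
$$H^i(M_v)\longrightarrow H^i(P)\longrightarrow H^i(T)\simeq H^i(T_{\bar\eta}).$$
The first is injective by Proposition \ref{prop:ldesc}, and the second by weak Lefschetz. The isomorphism is smooth and proper base change. The composition factors through the specialization map $H^i(M_v)\to H^i(M_{v,\bar\eta})$, which is therefore injective.

The classes $\mu(\alpha)$ are defined over $A$, so specialization commutes with $\lambda_v$. On the generic fiber our $\lambda_v$ is the morphism of \cite{PR}, since both are determined by their rational pull-back to $P^s_{\bar\eta}$. Hence the composition
$$v_\ell^\perp\xrightarrow{\ \lambda_v\ }H^2(M_v,\Z_\ell(1))\hookrightarrow H^2(M_{v,\bar\eta},\Z_\ell(1))$$
is bijective, and so is $\lambda_v$.

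\textbf{The case of Abelian surfaces.} Let $X=S\times\widehat S$, acting on $M_v$ by translations and tensor products. After enlarging $A$, the map $a_v$ is defined over $A$. We have $a_v(g\cdot F)=a_v(F)+\theta(g)$ for an endomorphism $\theta$ of $X$. Since $v^2>0$, it is an isogeny on the generic fiber, hence on both fibers. The action gives
\begin{equation}\label{eq:iso}
K_v\times X\simeq M_v\times_{X,\theta}X .
\end{equation}
Over $\kappa$, factor $\theta$ as a purely inseparable isogeny $X\to X'$ followed by an \'etale isogeny $X'\to X$. The latter lifts to $A$. Put $M'=M_v\times_XX'$, which is finite \'etale over $M_v$.

The argument above, applied to the induced covers of $P$ and $T$, shows that $H^i(M')\to H^i(M'_{\bar\eta})$ is injective for $i\leq2$. Now $M'_{\bar\eta}\to X'_{\bar\eta}$ is a fiber bundle with simply connected fiber $K_{v,\bar\eta}$. By \cite{PR} and the Leray spectral sequence,
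$$H^i(M'_{\bar\eta})=H^i(X'_{\bar\eta})\ \ (i\leq1),\qquad H^2(M'_{\bar\eta})=\lambda_v(v_\ell^\perp)\oplus H^2(X'_{\bar\eta}).$$
All these classes come from the special fiber, so the same equalities hold for $M'$.

By \eqref{eq:iso}, the map $K_v\times X\to M'$ is a universal homeomorphism. The K\"unneth formula then shows that $K_v$ is connected, that $H^1(K_v)=0$, and that $\lambda_v:v_\ell^\perp\to H^2(K_v,\Z_\ell(1))$ is bijective.

\textbf{The Fujiki relation.} The model of $M_v$ over $A$ is flat, and by \eqref{eq:iso} so is that of $K_v$. Its special fiber agrees with $Y_v$ on the dense stable locus. So the fundamental cycle specializes to that of $Y_v$, and the relation follows from the one in characteristic zero.
\end{proof}

\section{Cohomological properties of the moduli spaces}

From now on $S$ is a K3 surface. The goal of this section is to prove that $H^1_\dR(P^\circ)=0$ under the hypotheses of Theorem \ref{thm:p}(3).

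\subsection{Comparison results}

We say that a morphism of smooth spaces is \emph{$j$-connected} if the homotopy fiber of the pull-back on de Rham cohomology lies in degrees $\geq j$. By $p$-completeness the same then holds for crystalline cohomology. In both theories the pull-back is bijective in degrees $\leq j-2$ and injective in degree $j-1$. For example, the inclusion of the complement of a closed subset of codimension $\geq j$ is $j$-connected, by depth.

Let $\Spl_v\supset M_v^s$ be the smooth algebraic space of simple semistable sheaves. Then $P^\circ$ is open in an \'etale locally trivial $\mathbb P^{N-1}$-bundle over $\Spl_v$, with complement of codimension at least $4$. Hence $H^1_\dR(\Spl_v)=H^1_\dR(P^\circ)$, and there is an exact sequence
\begin{equation}\label{eq:deg}
0\longrightarrow H^2_\cris(\Spl_v/W)\longrightarrow H^2_\cris(P^\circ/W)\xrightarrow{\ \deg\ }W .
\end{equation}
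So $\mu$ induces a Frobenius-equivariant map $\lambda_v:v_\cris^\perp\to H^2_\cris(\Spl_v/W)$. Its restriction to $M_v^s$ is the map of Theorem \ref{thm:p}(2).

\begin{lem}\label{lem:conn}
\begin{enumerate}
\item The inclusion $M_v^s\subset\Spl_v$ is $2$-connected. It is $4$-connected if $(m,k)\neq(2,1)$.
\item The inclusion $T\subset P^\circ$ is $t$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z=\Spl_v\setminus M_v^s$, of codimension $c$. By Lemma \ref{lem:codim}, either $c\geq4$ and we are done, or $c=1$ and $(m,k)=(2,1)$, or $c=3$. In the last two cases it is enough to prove $H^c_Z(\cO)=0$, since then the inclusion is $(c+1)$-connected.

By depth and Lemma \ref{lem:codim}, we may replace $Z$ by the locus $Z^\circ$ of non-split extensions of two non-isomorphic stable sheaves. For such an extension the destabilizing subsheaf is unique and admits no nonzero map to the quotient. So $Z^\circ$ is smooth, and it is a $\mathbb P^c$-bundle over a space of pairs of stable sheaves.

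On a fiber $\mathbb P^c$ the tangent bundle of $\Spl_v$ is self-dual by Serre duality. It is filtered by $T_{\mathbb P^c}$, a trivial bundle, and the normal bundle $\mathcal N$ of $Z^\circ$, which has rank $c$. There are no nonzero maps from $T_{\mathbb P^c}$ to $\cO$ or to $\Omega_{\mathbb P^c}$. Therefore $\mathcal N\simeq\Omega_{\mathbb P^c}\subset\cO(-1)^{c+1}$; this argument is Mukai's.

The sheaf $\mathcal H^c_{Z^\circ}(\cO)$ has an exhaustive filtration with quotients $(\mathrm{Sym}^i\mathcal N^\vee)^\vee\otimes\det\mathcal N$. None of these has sections on the fibers, so $H^c_Z(\cO)=0$.

(2) Let $B$ be a projective local complete intersection of dimension $r$, with cotangent complex $\mathbb L_B$. The complex $\Lambda^a\mathbb L_B$ is perfect of amplitude $[-a,0]$, and $B$ is Cohen--Macaulay. Hence $H^b(\Lambda^a\mathbb L_B(-j))=0$ for $a+b<r$ and $j\gg0$. Likewise $H^b_{Z}(\Lambda^a\mathbb L_B)=0$ for $a+b<\mathrm{codim}\,Z$.

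For a hypersurface $D$ of large degree, the homotopy fiber of $\Lambda^a\mathbb L_B\to\Lambda^a\mathbb L_D$ is an iterated extension of
$$\Lambda^a\mathbb L_B(-D)\qquad\text{and}\qquad\Lambda^{a-i}\mathbb L_B(-iD)|_D[i-1],\quad 1\leq i\leq a.$$
So $H^b(\Lambda^a\mathbb L_B)\to H^b(\Lambda^a\mathbb L_D)$ is bijective for $a+b<r-1$.

By induction, $H^b(\Lambda^a\mathbb L_P)\to H^b(T,\Omega^a)$ is bijective for $a+b<t$. So is $H^b(\Lambda^a\mathbb L_P)\to H^b(P^\circ,\Omega^a)$, because $P\setminus P^\circ$ has codimension at least $t+1$. Thus $H^b(P^\circ,\Omega^a)\simeq H^b(T,\Omega^a)$ for $a+b<t$, and the Hodge filtration gives (2).
\end{proof}

\subsection{Factorization through a Hilbert scheme}

\begin{lem}\label{lem:hilb}
Let $r\geq2$, and let $\mathcal I$ be the universal ideal sheaf on $S\times S^{[r]}$. Then $H^1_\dR(S^{[r]})=0$, and both $H^2_\cris(S^{[r]}/W)$ and $\Pic(S^{[r]})$ are generated by the image of $\mu_{\mathcal I}$.
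\end{lem}

\begin{proof}
A $1$-form on $S^{[r]}$ pulls back to a $1$-form on $S^r$ minus the diagonals, which extends to $S^r$. It vanishes because $H^0(S,\Omega^1)=0$ \cite{RS}. Hence Frobenius is injective on $H^1(\cO)$, so this space is spanned by $H^1(S^{[r]},\Z/p)$. The latter is zero, since $S^{[r]}$ has a simply connected lift. Thus $H^1_\dR=0$. It follows that $H^2_\cris$ is free of rank $23$ and that $\Pic(S^{[r]})$ embeds in it.

Let $\widetilde S$ be the blow-up of $S$ at $r-1$ points, with exceptional curves $E_i$. Adding a moving point to these points gives a morphism $\iota:\widetilde S\to S^{[r]}$. We have $\iota^*\mu_{\mathcal I}(\xi)=\xi$ for $\xi\in H^2(S)$, and $\iota^*\mu_{\mathcal I}(\cO_S)=\sum E_i$. These classes span a direct summand of rank $23$ of $H^2_\cris(\widetilde S/W)$. So the corresponding classes generate $H^2_\cris(S^{[r]}/W)$. Applying $\iota^*$ to the class of a line bundle gives the statement for $\Pic$.
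\end{proof}

On a possibly singular quasi-projective scheme we take Chern classes in the groups $H^i(-,\mathcal K_i^M)$. They are defined by pull-back from smooth varieties \cite[\S3]{Fu}, on which these groups are the Chow groups \cite{Ke}. The map $d\log$ sends them to the usual Chern classes in de Rham cohomology and, on smooth varieties, in crystalline cohomology. It is compatible with cycle classes \cite{Gr}.

Fix a smooth projective variety $\widetilde M$ with a morphism to $P$, such that $\widetilde M\to M_v$ is generically \'etale, of degree $\delta>0$ say. It exists by de Jong's theorem, applied to a general multisection of $\pi$.

\begin{prop}\label{prop:fact}
There exist
\begin{itemize}
\item a Grassmann bundle $\mathbb G\to P^s$ with tautological subbundle $\cA$, and an open set $U\subset\mathbb G$ whose complement has codimension at least $4$;
\item a product $Q$ of a Hilbert scheme $S^{[r]}$ and of Grassmannians, and a morphism $\phi:U\to Q$;
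\item a class $\cW\in K_0(Q\times P)$;
\end{itemize}
with the following properties.
\begin{enumerate}
\item Modulo torsion, $\phi^*\Pic(Q)$ and $\phi^*H^2_\cris(Q/W)$ lie in the span of $c_1(\cA)$ and the image of $\mu$.
\item The class $(\phi\times1)^*c_d(\cW)$ is the image of the cycle class, with supports, of $\Gamma=U\times_{M_v^s}P^s$. Here $\Gamma$ is smooth, closed in $U\times P$, and contained in the smooth open set $U\times P^s$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n_1\gg0$ there is an exact sequence on $S\times P^s$
$$0\longrightarrow\mathcal K\longrightarrow\cO_S(-n_1)\boxtimes\mathcal H\longrightarrow\cF\longrightarrow0,\qquad\mathcal H=\mathrm{pr}_*\cF(n_1).$$
The sheaf $\mathcal K$ is locally free, of rank $\varrho$ say, because the fibers of $\cF$ are pure of positive dimension. For $n_2\gg0$, let $\mathbb G$ be the bundle of $(\varrho-1)$-dimensional subspaces of $\mathrm{pr}_*\mathcal K(n_2)$. Let $U$ be the locus where $\cA\to\mathcal K(n_2)$ degenerates at only finitely many points of $S$.

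To bound the complement of $U$, fix four ample curves, no three through a point. Degeneration at a given point is a condition of codimension $2$. For $n_2\gg0$ these conditions are independent at any four distinct points. If the degeneracy locus contains a curve, it meets all four fixed curves. It then contains $a$ points moving on them and $b$ of their intersection points, with $a+2b\geq4$ and $a+b\leq4$. This has codimension at least $a+2b\geq4$.

By the Hilbert--Burch theorem, the cokernel of $\cA\to\mathcal K(n_2)$ over $U$ is $\mathcal I_{\mathcal Z}\otimes(L\boxtimes\mathcal N)$. Here $\mathcal Z$ is a flat family of subschemes of some length $r$, which we may take $\geq2$, and $L$ and $\mathcal N$ are line bundles on $S$ and $U$. Thus in $K_0(S\times U)$ we have
\begin{equation}\label{eq:K}
[\cF]=[\cO_S(-n_1)\boxtimes\mathcal H]-[\cO_S(-n_2)\boxtimes\cA]-[\mathcal I_{\mathcal Z}\otimes(L(-n_2)\boxtimes\mathcal N)].
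\end{equation}
The variety $U$ has an ample line bundle in the span of $\det\cA$ and the image of $\mu$. After twisting by a power of it, $\mathcal H$, $\cA$ and $\mathcal N$ are globally generated. So these three bundles are pulled back from a product of Grassmannians. Together with $\mathcal Z$, this defines $\phi$.

The line bundles $\det\mathcal H$ and $\mathcal N$ lie in the span described in (1); for $\mathcal N$, evaluate $\mu(\cO_x)$ using \eqref{eq:K}. Then (1) follows from \eqref{eq:K}, the additivity of $\mu$, and Lemma \ref{lem:hilb}.

The right-hand side of \eqref{eq:K} is the pull-back of a class $\cF_Q\in K_0(S\times Q)$. Let $\cW$ be minus the push-forward of $\cF_Q^\vee\otimes\cF$ along $S$. Then $(\phi\times1)^*\cW$ is minus the class of the relative Ext complex of the two families on $U\times P$.

If $E$ is stable, $F$ is semistable and $v(E)=v(F)$, then $\Hom(E,F)$ and $\mathrm{Ext}^2(E,F)$ vanish unless $E\simeq F$. So outside $\Gamma$ our class is that of a vector bundle of rank $d-2$. Hence $c_d$ comes from
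$$H^d_\Gamma(U\times P,\mathcal K_d^M)=H^d_\Gamma(U\times P^s,\mathcal K_d^M)=\Z\,[\Gamma],$$
and we may write it as $\nu[\Gamma]$.

To find $\nu$, pull back to $\{u\}\times\widetilde M$ for a general $u$. There $\Gamma$ becomes a set of $\delta$ reduced points. The Ext complex becomes a three-term complex of vector bundles, such that the cokernels of its last map and of the dual of its first map are line bundles on this set. As $d$ is even, Markman's computation \cite[Lemma 4]{Ma} gives $\deg c_d=\delta$. His proof, by blowing up the points, is valid in the Chow ring over any field; see also \cite{MZ}. Hence $\nu=1$.
\end{proof}

\subsection{First cohomology groups}

\begin{prop}\label{prop:h1}
Under the hypotheses of Theorem \ref{thm:p}(3) we have $H^1_\dR(P^\circ)=0$.
\end{prop}

\begin{proof}
\textbf{The case $p\nmid m$.} Let $j:P^\circ\to P$ be the inclusion, and put $\mathbb H^*=H^*(P,j_*\Omega^\bullet_{P^\circ})$. Since $P$ is Cohen--Macaulay and $P\setminus P^\circ$ has codimension at least $3$, we have $R^1j_*\cO=0$. Therefore $\mathbb H^1=H^1_\dR(P^\circ)$.

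Let $q=\dim P$. The top term of the complex is $\omega_P$, and Grothendieck's trace induces a map $\tr:\mathbb H^{2q}\to\kappa$. Indeed, by Lichtenbaum's theorem every class in $H^q(P,j_*\Omega^{q-1})$ comes from local cohomology at a smooth point, and exact forms have residue zero. The class of a smooth point has trace $1$.

The map $NS(S)/p\to H^2_\dR(S)$ is injective \cite[Proposition 1.4]{De}, and $p\nmid m$. So $v$ is nonzero in the even de Rham cohomology of $S$. The formulas of section 3.1 then give a class $h\in\mathbb H^2$ whose degree $\epsilon$ on the fibers of $P^s\to M_v^s$ is nonzero in $\kappa$.

Let $\gamma\in\mathbb H^1$. Using the K\"unneth formula, define
$$\gamma_Q=(1\otimes\tr)\big(c_d(\cW)\,h^{N-1}\gamma\big)\in H^1_\dR(Q).$$
The restriction of $\gamma$ to $P^s$ comes from $M_v^s$. So the pull-backs of $\gamma$ to $\Gamma$ along the two projections agree. By Proposition \ref{prop:fact}(2) and the projection formula,
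\begin{equation}\label{eq:fact}
\phi^*\gamma_Q=(1\otimes\tr)\big([\Gamma]\,h^{N-1}\big)\cdot\gamma|_U=\epsilon^{N-1}\gamma|_U .
\end{equation}
For the last equality, note that the factor in front of $\gamma|_U$ is pulled back from $H^0_\dR(Q)=\kappa$, so it can be computed over one point of $U$.

By Lemma \ref{lem:hilb} we have $H^1_\dR(Q)=0$, hence $\gamma|_U=0$. Then $\gamma$ vanishes on $\mathbb G$ and on $P^s$. Lemma \ref{lem:conn}(1) gives $\gamma=0$.

\textbf{The remaining cases.} By Lemma \ref{lem:lift} we may assume $e<p-1$. We use the following result of Li--Liu \cite[\S3]{LL}: for a smooth proper $A$-scheme, the $i$-th Breuil--Kisin cohomology with coefficients modulo $p$ has no $u$-torsion if $e(i-1)<p-1$. Taking $i=1,2$ and using the de Rham and \'etale comparison theorems, we get
$$\dim_\kappa H^1_\dR(T)=\dim_{\mathbb F_p}H^1(T_{\bar\eta},\mathbb F_p).$$
By weak Lefschetz and Proposition \ref{prop:ldesc}, the group on the right is $H^1(M_{v,\bar\eta},\mathbb F_p)$. It vanishes because $M_{v,\bar\eta}$ is simply connected. We conclude by Lemma \ref{lem:conn}(2).
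\end{proof}

\section{The crystalline cohomology and the Picard group}

\begin{proof}[Proof of Theorem \ref{thm:p}]
We first treat primitive Mukai vectors and then reduce to them.

\textit{Step 1: crystalline cohomology for $m=1$.} Here $P=P^s$ is smooth and projective. Proposition \ref{prop:h1} shows that $H^2_\cris$ is torsion-free for $M_v$, $P$ and $\mathbb G$. The restriction $H^2_\cris(\mathbb G/W)\to H^2_\cris(U/W)$ is bijective. As $v$ is primitive in the unimodular lattice $\wH_\cris$, there is a class $h$ in the image of $\mu$ with degree $1$ on the fibers of $\pi$.

Let $\gamma\in H^2_\cris(M_v/W)$. The computation \eqref{eq:fact}, now in crystalline cohomology and with $\epsilon=1$, shows that $\gamma|_U\in\phi^*H^2_\cris(Q/W)$. By Proposition \ref{prop:fact}(1),
$$\gamma=\mu(\alpha)+c\cdot c_1(\cA)\quad\text{on }\mathbb G,\qquad\text{with }\alpha\in\wH_\cris,\ c\in W.$$
Restriction to the fibers of $\mathbb G\to P$ gives $c=0$. Restriction to the fibers of $\pi$ gives $(\alpha,v)=0$. So $\lambda_v$ is onto. Its source and its target are free of rank $23$, the latter by Theorem \ref{thm:l}. Hence it is bijective.

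\textit{Step 2: line bundles up to torsion, for all $m$.} Let $L\in\Pic(P)$ be a line bundle whose restriction to $P^s$ comes from $M_v^s$. On the smooth variety $Q\times\widetilde M$, put
$$L_Q=\mathrm{pr}_{Q*}\big(c_d(\cW)\,c_1(L)\big)\in\Pic(Q).$$
On $U\times\widetilde M$ the class $c_d(\cW)$ is represented by a cycle of degree $\delta$ over $U$, supported on the preimage of $\Gamma$. On this preimage the two pull-backs of $L$ agree. Hence $\phi^*L_Q=L^\delta|_U$. As in Step 1, a positive power of $L$ agrees on $M_v^s$ with some $\lambda_v(\alpha)$, where $\alpha\in v_\alg^\perp$.

The variety $M_v$ is normal. A polystable sheaf is determined by its stable summands, so a dimension count shows that $M_v\setminus M_v^s$ has codimension at least $2$. Thus $\Pic(M_v)$ embeds in $\Pic(M^s_v)$, and $\Pic(M_v)/\lambda_v(v_\alg^\perp)$ is a torsion group.

\textit{Step 3: torsion line bundles.} We have inclusions $\Pic(M_v)\subset\Pic(P)\subset\Pic(P^\circ)$. There is no $\ell$-torsion in $\Pic(P)$, because
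$$H^1(P,\Z/\ell)=H^1(T,\Z/\ell)=H^1(T_{\bar\eta},\Z/\ell)=0.$$
As $P$ is normal and projective, it follows that $\Pic(P)$ is finitely generated and that its torsion subgroup is a $p$-group. Moreover $\Pic(P^\circ)[p]=H^1_{\rm fl}(P^\circ,\mu_p)$ embeds in $H^1_\dR(P^\circ)$ by $d\log$. So $\Pic(P)$ is torsion-free under the hypotheses of (3).

\textit{Step 4: the Picard group for $m=1$.} The map $\lambda_v$ is injective by Theorem \ref{thm:l}. Given $L\in\Pic(M_v)$, write $L^c=\lambda_v(\alpha)$ with $c>0$. By Theorem \ref{thm:l} and Step 1, $\alpha$ is divisible by $c$ in $\wH_\cris$ and in every $\wH_\ell$. By the Kummer sequence and \cite[Proposition 1.4]{De}, it is divisible by $c$ in $\wH_\alg$. Since $\Pic(M_v)$ is torsion-free, $L=\lambda_v(\alpha/c)$.

\textit{Step 5: a retraction for $m\geq2$.} Fix a stable sheaf $F_0$ with Mukai vector $(m-1)w$. Let $P_w$ be the framed moduli space for $w$, with family $\cF_w$. If $m=2$, remove from $P_w$ the fiber over $[F_0]$. It has codimension $2k+2\geq4$, so this changes neither $\Pic$ nor $H^2_\cris$.

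Let $B$ be the projective bundle over this space that parameterizes non-split extensions
$$0\longrightarrow F_0\longrightarrow E\longrightarrow F\longrightarrow0,\qquad [F]\in M_w .$$
These sheaves are simple and semistable, so we get a morphism $f:B\to\Spl_v$.

The group $H^2_\cris(B/W)$ is torsion-free, and $v^\perp=w^\perp$. By additivity, $f^*\lambda_v(\alpha)$ is the pull-back of $\lambda_w(\alpha)$, both in crystalline cohomology and in the Picard group. By the projective bundle formula and \eqref{eq:deg}, $H^2_\cris(M_w/W)$ is a direct summand of $H^2_\cris(B/W)$. Likewise $\Pic(M_w)$ is a direct summand of $\Pic(B)$.

Steps 1 and 4 now show that $\lambda_v$ has a left inverse on $H^2_\cris(\Spl_v/W)$ and on $\Pic(\Spl_v)$, hence also on $\Pic(M_v)$. Together with Steps 2 and 3, this proves (1) and the statement on $\Pic(M_v)$ in (3).

\textit{Step 6: crystalline cohomology for $m\geq2$.} Let $(m,k)\neq(2,1)$, so that $t=3$. By Lemma \ref{lem:conn} and \eqref{eq:deg},
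$$H^2_\cris(M_v^s/W)=H^2_\cris(\Spl_v/W)\subset H^2_\cris(P^\circ/W)\subset H^2_\cris(T/W).$$
The last module is finitely generated, of rank $b_2(T_{\bar\eta})=b_2(P_{\bar\eta})$.

Now $P_{\bar\eta}$ is a local complete intersection, and the complement of $P^s_{\bar\eta}$ has codimension at least $3$. Hence
$$b_2(P_{\bar\eta})\leq b_2(P^s_{\bar\eta})=b_2(M^s_{v,\bar\eta})+1=24,$$
where the last equality is given by \cite[Theorem 1.4 and \S3.2]{PR}. The map $\deg$ in \eqref{eq:deg} is nonzero, so $H^2_\cris(M_v^s/W)$ has rank at most $23$. With Step 5 this proves (2), and it identifies the cokernel with the torsion submodule. Under the hypotheses of (3) there is no torsion, because $H^1_\dR(P^\circ)=0$.

\textit{Step 7: factoriality.} Let $(m,k)\neq(2,1)$. Then $P$ is a local complete intersection whose singular locus has codimension at least $4$, so it is locally factorial \cite[XI, 3.14]{SGA2}. As $P\setminus P^s$ has codimension at least $3$, we get
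$$\Pic(M^s_v)=\Pic(\Spl_v)\subset\Pic(P^s)=\Pic(P).$$
Under the hypotheses of (3), Steps 2, 3 and 5 give $\Pic(M_v^s)=\lambda_v(v_\alg^\perp)=\Pic(M_v)$. So every Weil divisor on $M_v$ is Cartier.
\end{proof}

\section{Appendix: the codimension of the strictly semistable locus}

The following estimate refines those of \cite{KLS} and of the appendix of \cite{PR}. It holds for K3 and Abelian surfaces in any characteristic.

Let $\mathfrak M$ be the stack of semistable sheaves with Mukai vector $v$, and let $\mathfrak Z$ be its strictly semistable locus. Let $\mathfrak Z^\circ\subset\mathfrak Z$ be the locus of non-split extensions of two non-isomorphic stable sheaves. All sheaves in $\mathfrak Z^\circ$ are simple. We count codimensions from $d-1=2km^2+1$.

\begin{lem}\label{lem:codim}
We have $\dim\mathfrak M\leq2km^2+1$. The part of $\mathfrak Z^\circ$ with factors of Mukai vectors $iw$ and $(m-i)w$ has codimension $2ki(m-i)-1$. The locus $\mathfrak Z\setminus\mathfrak Z^\circ$ has codimension at least $t+1$.
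\end{lem}

\begin{proof}
The stable locus is smooth of dimension $2km^2+1$, by the deformation theory recalled in the proof of Proposition \ref{prop:geom}. We argue by induction on $m$.

A strictly semistable sheaf is an extension of a stable sheaf $F''$ with Mukai vector $iw$ by a semistable sheaf $F'$ with Mukai vector $(m-i)w$. For fixed $F'$ and $F''$, the stack of extensions has dimension
$$\mathrm{ext}^1(F'',F')-\hom(F'',F')=2ki(m-i)+\hom(F',F'').$$

Suppose that $\Hom(F',F'')\neq0$. Then $F''$ is a Jordan--H\"older factor of $F'$, and $\hom(F',F'')\leq m-1$. This locus has dimension at most
$$-1+\big(2k(m-i)^2+1\big)+2ki(m-i)+m-1.$$
Its codimension is therefore at least $2kmi+2-m\geq4$.

Suppose that $\Hom(F',F'')=0$. This locus has dimension at most
$$(2ki^2+1)+\big(2k(m-i)^2+1\big)+2ki(m-i),$$
with equality on $\mathfrak Z^\circ$. Its codimension is therefore at least $2ki(m-i)-1$. This number is $1$ if $(m,k)=(2,1)$, it is $3$ if $(m,k)=(2,2)$ or $(3,1)$, and it is at least $5$ otherwise.

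In the three special cases we must examine the sheaves outside $\mathfrak Z^\circ$. If $F'$ is strictly semistable, then $(m,k)=(3,1)$ and the codimension increases by at least one. If the extension splits, the codimension is $4ki(m-i)-1$. This equals $3$ for $(m,k)=(2,1)$ and $7$ in the other two cases.
\end{proof}

\end{document}
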